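\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lmm}[prop]{Lemma}
\newtheorem{innermthm}{Theorem}
\newenvironment{mthm}[1]{\renewcommand\theinnermthm{#1}\innermthm}{\endinnermthm}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{claim}{Claim}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\rot}{rot}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Homeo}{\widetilde{\mathrm{Homeo}}{}^+(S^1)}

\title{From letter-quasimorphisms to optimal bounds for scl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Heuer and Marchand, an element has stable commutator length at least $\frac12$ if some letter-quasimorphism is non-trivial on it and commutes with its powers. We remove the hypothesis on powers and replace $\frac12$ by the best possible bound. That bound is a translation number times the value of an explicit linear program, and it is attained in every case. It contains both the Duncan--Howie Theorem and the Milnor--Wood inequality, and it yields a Bavard duality for letter-quasimorphisms on free groups. We also show that the bound $\frac12$ does not extend to chains.
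\end{abstract}

\maketitle

\section{Introduction}

The stable commutator length of an element $g$ of a group $G$ records how efficiently the powers of $g$ bound surfaces. It is given by
\[
\scl(g)=\inf_\Sigma\frac{-\chi^-(\Sigma)}{2n(\Sigma)},
\]
where $\Sigma$ ranges over the oriented surfaces in a $K(G,1)$ whose boundary winds $n(\Sigma)\geq1$ times around $g$ (see \S\ref{sec:scl}). Bavard's Duality Theorem \cite{bavard} expresses the same number as the supremum of the lower bounds provided by real-valued quasimorphisms.

Sharp lower bounds are hard to come by. The model result, due to Duncan and Howie \cite{dh}, is that non-trivial elements of free groups have $\scl\geq\frac12$. Heuer \cite{heuer} extended it to right-angled Artin groups by means of \emph{letter-quasimorphisms}. These are maps to the set $\A$ of alternating words in $F_2=F(a,b)$ that are multiplicative up to one letter (Definition \ref{def:lqm}). Marchand \cite{marchand} then recast Heuer's criterion in terms of Wise's angle structures \cite{wise}.

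\begin{thm}[Heuer \cite{heuer}, Marchand \cite{marchand}]\label{thm:hm}
Let $\Phi:G\to\A$ be a letter-quasimorphism, and let $g\in G$ satisfy $\Phi(g)\neq1$ and $\Phi(g^n)=\Phi(g)^n$ for all $n$. Then $\scl(g)\geq\frac12$. Geometrically, each monotone, incompressible, disc- and sphere-free admissible surface $\Sigma$ for $g$ carries an angle structure of total curvature $\kappa(\Sigma)\leq-2\pi\, n(\Sigma)$.
\end{thm}

This leaves two questions. What happens without the assumption on powers? And what is the best bound that can be deduced from the words $\Phi(g^n)$? We answer both.

An \emph{even word} is a non-empty alternating word of even length. It is \emph{primitive} if it is not a proper power. It is \emph{dihedral} if some cyclic permutation of it has the form $xYyY^{-1}$, where $x,y$ are letters and $Y$ is a possibly empty word. To each even word $w$ we attach a number $\lambda(w)$, the value of a linear program whose variables are angles (Definition \ref{def:lambda}).

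\begin{mthm}{A}\label{thm:A}
Let $\Phi:G\to\A$ be a letter-quasimorphism, and let $g\in G$ be such that the words $\Phi(g^n)$, $n\geq1$, have unbounded length.
\begin{enumerate}
\item There are words $u,v$, a primitive even word $w$ and a real number $\tau>0$ such that, for all large $n$,
\[
\Phi(g^n)=u\,w^{k_n}v\qquad\text{with}\qquad k_n=\tau n+O(1).
\]
If $w$ is not dihedral, then $\tau$ is an integer.
\item We have $\scl(g)\geq\tau\lambda(w)$.
\item This bound is optimal: every pair $(w,\tau)$ permitted by \textup{(i)} arises from some $G,\Phi,g$ with $\scl(g)=\tau\lambda(w)$. If $\tau$ is an integer, one can take $G$ finitely presented and $\Phi(g^n)=w^{\tau n}$ for all $n$.
\end{enumerate}
\end{mthm}

The number $\tau$ is determined by $\Phi$ and $g$, and so is $w$ up to cyclic permutation. We write $\lambda_\Phi(g)=\tau\lambda(w)$, and set $\lambda_\Phi(g)=0$ when the lengths are bounded.

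Non-integral values of $\tau$ come from the circle. We construct a letter-quasimorphism on $\Homeo$ for which $\tau$ is the rotation number and (ii) is the Milnor--Wood inequality. In particular, the assumption in Theorem \ref{thm:hm} cannot be weakened to unboundedness, and Theorem \ref{thm:A} shows that the only obstruction is a dihedral word with $\tau<1$.

Under the assumptions of Theorem \ref{thm:hm}, the bound reads $\scl(g)\geq\lambda(\Phi(g))$. The next result compares it with $\frac12$, and with the bound $\scl_{F_2}(\Phi(g))$ that one would have if $\Phi$ were a homomorphism.

\begin{mthm}{B}\label{thm:B}
For an even word $w$, the number $\lambda(w)$ is rational and computable in polynomial time, and $\lambda(w^k)=k\lambda(w)$ for $k\geq1$. Moreover:
\begin{enumerate}
\item $\lambda(w)\geq\frac12$, with equality if $w$ is dihedral.
\item If $w\in[F_2,F_2]$, then $\frac13\scl_{F_2}(w)\leq\lambda(w)\leq\scl_{F_2}(w)$. The constant $\frac13$ is optimal.
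\item $\lambda(w)\geq L/\left(12\lceil3\log_2L\rceil\right)$ for all but a proportion at most $1/L$ of the even words of length $L$.
\end{enumerate}
\end{mthm}

Theorem \ref{thm:hm} is presented in \cite{marchand} as a form of Bavard duality. With the optimal bound in hand, the duality becomes an equality in free groups.

\begin{mthm}{C}\label{thm:C}
Let $F$ be a finitely generated free group and $\varepsilon>0$. There is a letter-quasimorphism $\Phi$ on $F$ such that $\scl(g)\leq(1+\varepsilon)\lambda_\Phi(g)$ for all $g\in[F,F]$. Hence $\scl(g)=\sup_\Phi\lambda_\Phi(g)$ on $[F,F]$.
\end{mthm}

Finally, one might expect Theorem \ref{thm:hm} to hold for chains. It does not, although a smaller gap survives.

\begin{mthm}{D}\label{thm:D}
Suppose that $g_1,\dots,g_r\in G$ each satisfy the assumptions of Theorem \ref{thm:hm} for the same $\Phi$, and that $\Phi(g_1)+\dots+\Phi(g_r)$ is a non-trivial chain in $F_2$. Then $\scl(g_1+\dots+g_r)\geq\frac16$. There is such an example with $r=3$ and $\scl(g_1+g_2+g_3)\leq\frac3{10}$.
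\end{mthm}

We do not determine the optimal constant in Theorem \ref{thm:D}.

Several of our tools are borrowed. The proof of the lower bound uses a streamlined form of Marchand's stripe patterns \cite{marchand}, and his angles give one feasible point of our linear program. Linear programming entered the subject with Calegari \cite{cal-rat}. The use of the dual program for lower bounds is due to Chen \cite{chen-gap}, and was developed for groups acting on trees in \cite{chen-gog,chen-heuer}. Those results do not give Theorem \ref{thm:A}, since letter-quasimorphisms need not come from trees (see \S\ref{subsec:ex}). The small cancellation and counting arguments in \S\ref{sec:est} are modelled on Calegari and Walker \cite{cw-iso,cw-rand}, and the use of a longest word in Theorem \ref{thm:D} follows Tao \cite{tao}.

\subsection*{Outline of the paper}
Background on $\scl$ is collected in \S\ref{sec:scl}. In \S\ref{sec:lqm} we give two families of letter-quasimorphisms and prove Theorem \ref{thm:A}(i). In \S\ref{sec:ang} we define $\lambda$ and interpret it in terms of surfaces. The proof of Theorem \ref{thm:A} is completed in \S\ref{sec:main}, and Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in \S\ref{sec:est}.

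\section{Stable commutator length}\label{sec:scl}

A \emph{chain} in $G$ is a formal sum $c=m_1g_1+\dots+m_rg_r$ with $g_j\in G$ and integers $m_j\geq1$. Represent each $g_j$ by a loop in a $K(G,1)$. An \emph{admissible surface} of degree $n\geq1$ for $c$ is a map from a compact oriented surface $\Sigma$ to the $K(G,1)$ whose boundary factors through these loops, with total degree $nm_j$ over the $j$-th loop. It is \emph{monotone} if every boundary component has positive degree. Let $\chi^-(\Sigma)$ be the Euler characteristic of $\Sigma$ with its disc and sphere components removed. Then $\scl(c)$ is the infimum of $-\chi^-(\Sigma)/2n$ over all admissible surfaces, and is infinite if there are none.

A chain is \emph{trivial} if it vanishes modulo the relations $g^k=kg$ ($k\in\mathbb Z$) and $hgh^{-1}=g$. We write $\Homeo$ for the group of increasing homeomorphisms of $\mathbb R$ that commute with $t\mapsto t+1$, and $\rot(f)=\lim f^n(0)/n$.

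\begin{prop}[{\cite[\S2.1, \S2.6 and Theorem 2.43]{cal-scl}}]\label{prop:scl}\leavevmode
\begin{enumerate}
\item The infimum defining $\scl$ can be taken over monotone surfaces.
\item Homomorphisms do not increase $\scl$. The value $\scl(c)$ depends only on the class of $c$ modulo the relations above, and $\scl(kc)=k\scl(c)$ for $k\geq1$.
\item If $\scl(g_1+\dots+g_r)$ is finite, it is the limit of $\gamma_N/N$ along the multiples $N$ of some positive integer. Here $\gamma_N$ is the least genus of a connected surface in the $K(G,1)$ with $r$ boundary components representing $g_1^N,\dots,g_r^N$.
\item In $\Homeo$ we have $\scl(f)=\frac12|\rot(f)|$.
\end{enumerate}
\end{prop}

\section{Letter-quasimorphisms}\label{sec:lqm}

Each letter $a^{\pm1},b^{\pm1}$ has a \emph{type}, $a$ or $b$, and a \emph{sign}. A word is \emph{alternating} if consecutive letters have different types. We write $|W|$ for the length of $W$.

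\begin{defi}[Heuer \cite{heuer}]\label{def:lqm}
A triple $(W_1,W_2,W_3)$ in $\A$ is \emph{thin} if it can be written without cancellation as
\[
W_1=s_1^{-1}x_1s_2,\qquad W_2=s_2^{-1}x_2s_3,\qquad W_3=s_3^{-1}x_3s_1,
\]
where either all the $x_i$ are empty (the \emph{degenerate} case), or they are letters of the same type whose signs are not all equal. A map $\Phi:G\to\A$ is a \emph{letter-quasimorphism} if $\Phi(g^{-1})=\Phi(g)^{-1}$ and $\left(\Phi(g),\Phi(h),\Phi(gh)^{-1}\right)$ is thin for all $g,h\in G$.
\end{defi}

A triple is thin and degenerate exactly when $W_1W_2W_3=1$ in $F_2$. We call $|s_2|$ the \emph{overlap}. The number $|W_1|+|W_2|-|W_3|$ equals $2|s_2|$ in the degenerate case and $2|s_2|+1$ otherwise.

\subsection{Trees and circles}\label{subsec:ex}

Suppose that $G$ acts on a set $S$, and that $\omega:S\times S\to\A$ is an invariant map such that $\omega(t,s)=\omega(s,t)^{-1}$ and all the triples $\left(\omega(r,s),\omega(s,t),\omega(t,r)\right)$ are thin. Then $g\mapsto\omega(s_0,gs_0)$ is a letter-quasimorphism for any $s_0\in S$. Thinness of such a triple is unaffected by permuting $r,s,t$.

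\begin{ex}[Trees; compare \cite{heuer,ds}]\label{ex:tree}
A \emph{locally ordered tree} is a tree whose vertices have type $a$ or $b$, adjacent vertices having different types, with a total order on the edges at each vertex. Isomorphisms and actions are required to preserve types and orders.

Given edges $e,f$, let $e=e_0,e_1,\dots,e_m=f$ be the geodesic between them. Let $\omega(e,f)$ be the word whose $i$-th letter has the type of the vertex $e_{i-1}\cap e_i$, and is positive exactly when $e_{i-1}<e_i$ at that vertex. If one of three edges lies between the other two, the corresponding triple is degenerate. Otherwise they lie in three distinct directions from some vertex. The triple is then thin, because a total order has no cycle.

For the Bass--Serre tree of $\langle a\rangle*\langle b\rangle$, this gives Heuer's \emph{sign map} $F_2\to\A$, which replaces each exponent in a reduced word by its sign.
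\end{ex}

\begin{ex}[Circles]\label{ex:circle}
Let $w=Y^{-1}xYy$ be an even word; up to cyclic permutation, this is the general dihedral word. For real numbers $s<t$, put
\[
\omega(s,t)=y^{-1}w^{\lceil t-s\rceil},\qquad\omega(t,s)=\omega(s,t)^{-1},\qquad\omega(s,s)=1.
\]
These words are alternating, and $\omega$ is invariant under $\Homeo$. Triples with a repeated point are degenerate. Let $r<s<t$, $k=\lceil s-r\rceil$ and $l=\lceil t-s\rceil$, so that $\lceil t-r\rceil$ is $k+l$ or $k+l-1$.

In the first case, $\omega(r,t)$ is obtained from the concatenation of $\omega(r,s)$ and $\omega(s,t)$ by replacing the two middle letters $y,y^{-1}$ by $y$. The triple is thin with $(x_1,x_2,x_3)=(y,y^{-1},y^{-1})$. In the second case,
\begin{align*}
\omega(r,s)&=\left(y^{-1}w^{k-1}Y^{-1}\right)x\,(Yy),\\
\omega(s,t)&=(Yy)^{-1}x\left(Yyw^{l-1}\right),\\
\omega(r,t)&=\left(y^{-1}w^{k-1}Y^{-1}\right)x\left(Yyw^{l-1}\right),
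\end{align*}
and the triple is thin with $(x_1,x_2,x_3)=(x,x,x^{-1})$.

Thus $\Phi(f)=\omega(0,f(0))$ is a letter-quasimorphism on $\Homeo$. If $f$ is the translation by $\tau>0$, then $\Phi(f^n)=y^{-1}w^{\lceil\tau n\rceil}$ for $n\geq1$.
\end{ex}

In Example \ref{ex:tree}, the limit of $|\Phi(g^n)|/n$ is a translation length in a simplicial tree, hence an integer. So Example \ref{ex:circle} does not come from a tree.

\subsection{Powers}

We use the theorem of Fine and Wilf \cite{fw} in the following form: a word of length at least $2c$ with periods $p,q\leq c$ has period $\gcd(p,q)$. We also use that no non-trivial element of $F_2$ is conjugate to its inverse.

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Put $W_n=\Phi(g^n)$, $D_n=|W_n|$ and $c=D_1$. Then $D_0=0$, the sequence $D_n$ is subadditive, and $c\geq1$. By thinness, $W_{n+1}$ is obtained from $W_n$ by replacing a suffix of length at most $c$ by another word of length at most $c$. The same is true with prefixes. In particular, $|D_{n+1}-D_n|\leq c$.

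When $D_n\geq2c$, let the \emph{core} $K_n$ be $W_n$ with its first $c$ and last $c$ letters deleted. The words $W_n$ and $W_{n+1}$ have a common prefix and a common suffix of length at least $\min(D_n,D_{n+1})-c$. Therefore:
\begin{itemize}
\item[($*$)] If $D_n,D_{n+1}\geq2c$, then $W_n$ and $W_{n+1}$ have the same first $c$ letters and the same last $c$ letters, and the shorter core is both a prefix and a suffix of the longer one.
\end{itemize}
In that situation, either $W_n=W_{n+1}$, or both cores have period $|D_{n+1}-D_n|\neq0$.

\begin{claim}\label{cl:double}
If $D_n\geq5c$, then $K_n$ has a period at most $c$, and $D_{2n}\geq2D_n-4c$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $m<n$ be maximal with $D_m\neq D_n$. Then $D_m\geq4c$ and $W_{m+1}=W_n$, so $K_n$ has a period $p\leq c$. Suppose that the triple $(W_n,W_n,W_{2n}^{-1})$ has overlap at least $c+p$. Then the first $p$ letters and the last $p$ letters of $K_n$ form mutually inverse words. These words are also cyclic permutations of each other, which is impossible. So the overlap is less than $2c$, and the inequality follows.
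\end{proof}

Choose $n$ with $D_n\geq5c$. Iterating Claim \ref{cl:double} gives $D_{2^jn}-4c\geq2^j(D_n-4c)$. Hence the limit $\delta=\lim D_n/n$, which exists by subadditivity, is positive. Fix $n_0$ such that $D_n\geq10c$ for $n\geq n_0$, and consider only such $n$ from now on.

By Fine--Wilf, the least period of $K_n$ divides each of its periods that is at most $c$. Of two consecutive cores, the shorter is a prefix of the longer and contains a full period of it. So they have the same least period $p$, and $p$ divides $D_{n+1}-D_n$. With ($*$), this shows that $W_n=uw^{k_n}v$ for fixed words $u,v,w$, where $w$ consists of the first $p$ letters of the cores. The word $w$ is primitive because $p$ is minimal, and even because $w^2$ is alternating.

The argument of Claim \ref{cl:double} now shows that $(W_m,W_n,W_{m+n}^{-1})$ has overlap less than $2c$ for all $m,n\geq n_0$. Hence
\[
0\leq e(m,n):=D_m+D_n-D_{m+n}\leq4c.
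\]
It follows that $0\leq jD_n-D_{jn}\leq4cj$ for all $j\geq1$, so $0\leq D_n-\delta n\leq4c$. Thus $k_n=\tau n+O(1)$ with $\tau=\delta/p$.

\begin{claim}
If $w$ is not dihedral, then $e(m,n)$ is constant for $m,n\geq n_0$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that it takes two values $e<e'$. They are congruent modulo the even number $p$. The last $3c$ letters of $W_m$ and the first $3c$ letters of $W_n$ do not depend on $m$ and $n$. In a degenerate triple the overlap is the length of free cancellation, which is determined by those letters. So at most one even value occurs, and therefore $e=2s+1$ and $e'=2s'+1$ with $s+p/2\leq s'<2c$.

Let $y_1,y_2,\dots$ be the letters of $W_m$, read from the right. The value $e'$ shows that $W_n$ begins with $y_1^{-1}\cdots y_{s'}^{-1}$. For a pair $(m,n)$ with value $e$, the word $W_{m+n}$ is obtained from the concatenation $W_mW_n$ by replacing the last $s+1$ letters of $W_m$ and the first $s+1$ letters of $W_n$ by a single letter $y$. Its core therefore contains $YyY^{-1}$, where $Y=y_{s+p/2}\cdots y_{s+2}$ has length $p/2-1$. This subword has length $p-1$, so $w$ is dihedral.
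\end{proof}

If $e$ is constant, then $D_{n+1}-D_n=D_{m+n+1}-D_{m+n}=D_{m+1}-D_m$ for $m,n\geq n_0$. This common value is $\delta$ and is a multiple of $p$. So $\tau$ is an integer.
\end{proof}

\section{Angle systems}\label{sec:ang}

\subsection{Definition and Gauss--Bonnet inequality}

Fix even words $w_1,\dots,w_r$, read cyclically. A \emph{position} is an occurrence of a letter in one of them. It inherits the type and sign of that letter, and $i+1$ denotes the position following $i$ in its cyclic word. A \emph{turn} is an ordered pair $(i,j)$ of positions of the same type, possibly equal.

\begin{defi}\label{def:lambda}
An \emph{angle system} consists of a real number $\theta_{i,j}$ for each turn and a real number $\mu_i$ for each position, such that:
\begin{enumerate}[label=(A\arabic*)]
\item $\theta_{i,k}\leq\theta_{i,j}+\theta_{j,k}$ if $i,j,k$ have the same type;
\item $\theta_{i,j}+\theta_{j,i}\geq1$ if $i,j$ have the same type and opposite signs;
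\item $\theta_{i,k+1}+\theta_{k,i+1}+\mu_i+\mu_k\leq1$ if $i,k$ have different types.
\end{enumerate}
Let $\mu(w_j)$ be the sum of the $\mu_i$ over the positions of $w_j$. For $\tau_1,\dots,\tau_r>0$, we set
\[
\lambda(\tau_1w_1+\dots+\tau_rw_r)=\frac12\sup_{(\theta,\mu)}\sum_j\tau_j\,\mu(w_j).
\]
In particular, $\lambda(w)=\frac12\sup\mu(w)$ and $\lambda(\tau w)=\tau\lambda(w)$.
\end{defi}

\begin{ex}\label{ex:half}
Number the positions of a single word $w$ from $1$ to $L$. Let $\theta_{i,j}$ be $1$ if $i<j$ and $0$ otherwise, and let $\mu_L=1$ and $\mu_i=0$ for $i<L$. Conditions (A1) and (A2) are clear. In (A3), the two $\theta$-terms add up to $1$ if $i,k<L$, and both vanish if $i$ or $k$ equals $L$. Hence $\lambda(w)\geq\frac12$. Up to normalisation, these are the angles used in \cite{marchand}.
\end{ex}

A \emph{polygon} is a non-empty cyclic sequence $C=(i_1,\dots,i_m)$ of positions of the same type. It is \emph{mixed} if both signs occur in it. Let $\theta(C)$ be the sum of $\theta$ over its $m$ turns $(i_s,i_{s+1})$. Condition (A1) gives $\theta(C)\geq\theta_{i_1,i_1}\geq0$, and $\theta(C)\geq\theta_{i,j}+\theta_{j,i}$ for distinct $i,j$ in $C$. So every angle system satisfies
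\begin{equation}\label{eq:P}
\theta(C)\geq0\ \text{ for all }C,\qquad\theta(C)\geq1\ \text{ for mixed }C.
\end{equation}

\begin{defi}
A \emph{labelled surface} is a compact oriented surface $\Sigma$ without closed components, with a finite family of disjoint properly embedded \emph{arcs}. We require that the arcs meet every boundary component, so that they cut $\partial\Sigma$ into intervals, called \emph{sides}. Each side is labelled by a position. The types must alternate along $\partial\Sigma$, and each arc must join the terminal points of two sides of different types.
\end{defi}

Cutting $\Sigma$ along the arcs produces its \emph{regions}. A boundary circle of a region alternates between sides and copies of arcs. By the last condition, the labels along it all have the same type, so they form a polygon. Each arc $\alpha$ thus carries two turns, and we let $\theta(\alpha)$ be the sum of $\theta$ over them.

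An arc is \emph{regular} if, at each of its endpoints, the labels before and after are consecutive positions. If $i$ and $k$ label the sides ending at a regular arc $\alpha$, then its turns are $(i,k+1)$ and $(k,i+1)$. In that case (A3) reads
\begin{equation}\label{eq:arc}
\theta(\alpha)-1\leq-\mu_i-\mu_k.
\end{equation}

\begin{lmm}[Gauss--Bonnet]\label{lmm:gb}
Let $\Sigma$ be a labelled surface in which exactly $d$ disc regions have a non-mixed polygon. For every angle system,
\[
\chi(\Sigma)\leq d+\sum_\alpha\left(\theta(\alpha)-1\right).
\]
\end{lmm}

\begin{proof}
We have $\chi(\Sigma)=\sum_R\chi(R)-\#\{\text{arcs}\}$, where $R$ ranges over the regions. By \eqref{eq:P}, $\chi(R)$ is at most the sum of $\theta(C)$ over the polygons of $R$, except for the $d$ non-mixed discs, where it exceeds that sum by at most $1$. Now add up over $R$.
\end{proof}

Geometrically, $2\pi\theta_{i,j}$ is an exterior angle. Condition \eqref{eq:P} makes the regions non-positively curved, and $2\pi(\theta(\alpha)-1)$ is the curvature concentrated on $\alpha$.

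\subsection{Duality}

A labelled surface is \emph{tiled} if all its arcs are regular and all its disc regions are mixed. Each boundary component then reads a positive power of some $w_j$. For positive integers $m_j$, the surface has \emph{degree} $n$ over $\sum m_jw_j$ if every position of $w_j$ labels $nm_j$ sides. It is \emph{simple} if each region is either a disc or an annulus bounded by two copies of one non-mixed polygon.

\begin{prop}\label{prop:dual}
The number $2\lambda(\sum m_jw_j)$ is the minimum of $-\chi(\Sigma)/n$ over all tiled surfaces $\Sigma$, of any degree $n\geq1$, over $\sum m_jw_j$. The minimum is attained by a simple surface.
\end{prop}

\begin{proof}
For a tiled surface, Lemma \ref{lmm:gb} and \eqref{eq:arc} give $\chi(\Sigma)\leq-n\sum_jm_j\mu(w_j)$. It remains to construct a simple surface with $-\chi(\Sigma)/n=2\lambda$.

We first note that $\lambda$ is unchanged if (A1) and (A2) are replaced by \eqref{eq:P} for the finitely many polygons without repeated positions. Indeed, a polygon with a repeated position splits there into two shorter polygons with the same turns in total. If it is mixed, so is one of the two. Hence \eqref{eq:P} then holds for all polygons. Now replace $\theta_{i,j}$ by the least total weight of a non-empty path of turns from $i$ to $j$. This does not increase any weight, so it preserves (A3), and the result satisfies (A1) and (A2).

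Put $t_i=m_j$ for each position $i$ of $w_j$. The dual of the modified program has a variable $y_C\geq0$ for each polygon without repetition, and a variable $z_{ik}=z_{ki}\geq0$ for each pair of positions of different types. It asks to minimise
\[
\sum_{\{i,k\}}z_{ik}-\sum_{C\text{ mixed}}y_C
\qquad\text{subject to}\qquad
\sum_kz_{ik}=t_i,\quad\sum_{C\text{ has turn }(i,k+1)}y_C=z_{ik}.
\]
The primal program is feasible: take $\theta=\frac12$ and $\mu=0$. So is the dual. For each position $i$ of type $a$, take $y_{(i)}=z_{i,i-1}=t_i$; give weight $m_j$ to the polygon formed by the positions of type $b$ of $w_j$ in their natural order; and set the other variables to $0$. By linear programming duality, the dual has a rational optimal solution, of value $2\lambda$.

Choose $n$ such that all the $ny_C$ and $nz_{ik}$ are even integers. Take $ny_C$ oriented discs for each mixed $C$, and $ny_C/2$ oriented annuli for each non-mixed $C$. Subdivide each of their boundary circles alternately into sides, labelled according to $C$, and segments carrying the turns of $C$. There are $nz_{ik}$ segments carrying $(i,k+1)$, and as many carrying $(k,i+1)$. Glue them in pairs, reversing orientation. The result is a simple tiled surface of degree $n$, with $-\chi=n\sum z_{ik}-n\sum_{C\text{ mixed}}y_C=2n\lambda$.
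\end{proof}

\begin{ex}
Let $w$ have $p$ letters $b$, $q$ letters $b^{-1}$ and no letter $a^{-1}$. A tiled surface of degree $n$ has $n(p+q)$ arcs and at most $n\min(p,q)$ disc regions. Hence $\lambda(w)\geq\frac12\max(p,q)$.
\end{ex}

\subsection{Bands}

A \emph{bigon} in a tiled surface is a disc region with two sides. These sides carry inverse letters. Linking together the arcs that border a common bigon partitions the arcs into \emph{bands}. A band is either \emph{closed}, in which case it fills an annulus component of $\Sigma$, or it is a \emph{string} of $m$ arcs and $m-1$ bigons. The two \emph{edges} of a band, along $\partial\Sigma$, read mutually inverse words.

\begin{lmm}\label{lmm:bands}
A tiled surface $\Sigma$ has at most $-3\chi(\Sigma)$ strings.
\end{lmm}

\begin{proof}
If a region $R$ has $q_R$ sides, then $-\chi(\Sigma)=\sum_R\left(q_R/2-\chi(R)\right)$. Bigons contribute $0$. Any other disc has $q_R\geq3$, so every region other than a bigon contributes at least $q_R/6$. The sum of the $q_R$ over these regions is twice the number of strings.
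\end{proof}

\section{From letter-quasimorphisms to the optimal bound}\label{sec:main}

We now prove parts (ii) and (iii) of Theorem \ref{thm:A}. First we record the consequence that corresponds to Theorem \ref{thm:hm}.

\begin{cor}
In the setting of Theorem \ref{thm:A}, every admissible surface for $g$, monotone or not, satisfies $-\chi^-(\Sigma)\geq2\tau\lambda(w)\,n(\Sigma)$. If $\Sigma$ is disc- and sphere-free, then any angle structure on it has
\[
\kappa(\Sigma)\leq-4\pi\,\tau\lambda(w)\,n(\Sigma).
\]
Moreover, $\scl(g)\geq\frac12$ unless $w$ is dihedral and $\tau<1$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:A} with the definition of $\scl$, the Gauss--Bonnet formula $\kappa=2\pi\chi$ \cite{wise}, and Example \ref{ex:half}.
\end{proof}

\subsection{The lower bound}

We prove Theorem \ref{thm:A}(ii) for chains, and without assuming that the words are primitive.

\begin{prop}\label{prop:lower}
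Let $\Phi:G\to\A$ be a letter-quasimorphism and $g_1,\dots,g_r\in G$. Suppose that, for all large $N$, we have $\Phi(g_j^N)=u_jw_j^{k_{j,N}}v_j$, where $w_j$ is even and $k_{j,N}=\tau_jN+O(1)$ with $\tau_j>0$. Then
\[
\scl(g_1+\dots+g_r)\geq\lambda(\tau_1w_1+\dots+\tau_rw_r).
\]
\end{prop}

\begin{proof}
Fix an angle system for $w_1,\dots,w_r$. Let $N$ be large, and let $\Sigma$ be a connected surface of genus $\gamma\geq1$ in a $K(G,1)$, with $r$ boundary components representing $g_1^N,\dots,g_r^N$. We will show that
\begin{equation}\label{eq:goal}
\chi(\Sigma)\leq-N\sum_j\tau_j\mu(w_j)+O(1),
\end{equation}
where the error is bounded independently of $N$ and $\Sigma$. Since $\chi(\Sigma)=2-2\gamma-r$, the result then follows from Proposition \ref{prop:scl}(iii).

\smallskip\noindent\emph{A graph in $\Sigma$.}
Triangulate $\Sigma$, as a $\Delta$-complex, with one vertex on each boundary component and no other vertices. After a homotopy, the vertices map to the base point and the $j$-th boundary edge represents $g_j^N$. Each oriented edge represents some $h\in G$, and we mark points along it with the letters of $\Phi(h)$. This is consistent with reversing the edge.

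The three words around a triangle form a thin triple. In the notation of Definition \ref{def:let-placeholder}, join each letter of $s_i$ to the corresponding letter of $s_i^{-1}$ by a segment, these segments being nested around a corner of the triangle. In the non-degenerate case, also join $x_1,x_2,x_3$ by a tripod. All these pieces are disjoint within a triangle. Together they form an embedded graph $\Gamma\subset\Sigma$ whose leaves are the letters on $\partial\Sigma$. On each component of $\Gamma$, all letters have the same type.

\begin{claim}\label{cl:tree}
A component of $\Gamma$ that lies in a disc in $\Sigma$ has leaves of both signs.
\end{claim}

\begin{proof}[Proof of the claim]
All vertices of the triangulation lie on $\partial\Sigma$, so the dual graph of its lift to the universal cover is a tree. An embedded cycle in $\Gamma$ enters and leaves each triangle through different sides. Its lift therefore follows a non-backtracking path in this tree, and the cycle is essential. So the component in question is a finite tree.

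Orient $\Gamma$ so that it enters each triangle at the positive letters and leaves at the negative ones, the letters being read along the oriented boundary of that triangle. The orientations agree across interior edges. No tripod has a source or a sink at its centre, since $x_1,x_2,x_3$ do not all have the same sign. Following the orientation forwards in our tree thus leads to a negative leaf, and following it backwards leads to a positive one.
\end{proof}

\noindent\emph{The labelling.}
Let $\mathcal N$ be a thin regular neighbourhood of the components of $\Gamma$ of type $b$. Its frontier consists of circles, which we ignore, and properly embedded intervals, which we take as arcs. The arcs are disjoint from $\Gamma$. Give a side type $b$ if it lies in $\mathcal N$, and type $a$ otherwise. These types alternate along $\partial\Sigma$. Every arc has $\mathcal N$ on exactly one side, so it joins the terminal points of two sides of different types.

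Each letter of the subword $w_j^{k_{j,N}}$, except possibly the first and the last, is the only letter on its side. Call such a side \emph{standard}, and label it by the position of that letter in $w_j$. There are $O(1)$ other sides, and we label them by arbitrary positions of the correct type. Now $\Sigma$ is a labelled surface, and all but $O(1)$ of its arcs are regular.

\smallskip\noindent\emph{The curvature.}
Let $R$ be a disc region whose sides are all standard. The component of $\Gamma$ through a letter on $\partial R$ lies in $R$, so $R$ is mixed by Claim \ref{cl:tree}. Hence $d=O(1)$ in Lemma \ref{lmm:gb}. Apply \eqref{eq:arc} to the regular arcs. Each side ends at exactly one arc, and $\theta$ and $\mu$ take finitely many values. Writing $i(\sigma)$ for the label of a side $\sigma$, we obtain
\[
\chi(\Sigma)\leq-\sum_{\sigma}\mu_{i(\sigma)}+O(1)=-\sum_jk_{j,N}\,\mu(w_j)+O(1).
\]
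This is \eqref{eq:goal}.
\end{proof}

\subsection{A group in which the bound is exact}

Call a locally ordered tree \emph{full} if the edges at each vertex are ordered like $\mathbb Q$. Fix a full tree $\mathbb T$ with a base edge $e_0$, and let $U$ be its automorphism group. This is an instance of Smith's generalisation \cite{smith} of the Burger--Mozes universal groups \cite{bm}. By Example \ref{ex:tree}, the map $\Phi_U(g)=\omega(e_0,ge_0)$ is a letter-quasimorphism on $U$.

An automorphism $g$ of a locally ordered tree \emph{spells} the even word $w$ if there is an edge $e$ such that $\omega(e,g^ne)=w^n$ for all $n$. It then translates along a line through $e$.

\begin{lmm}\label{lmm:U}\leavevmode
\begin{enumerate}
\item Any isomorphism between non-empty locally finite subtrees of two full trees extends to an isomorphism of the full trees.
\item Let $H$ act on a countable locally ordered tree $T$ with at least one edge. Then there are a homomorphism $H\to U$ and an equivariant embedding $T\to\mathbb T$.
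\item Two elements of $U$ that spell the same word are conjugate.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) An increasing bijection between finite subsets of $\mathbb Q$ extends to an increasing bijection of $\mathbb Q$. Apply this at the vertices of the subtree, and then at the other vertices in order of their distance from it.

(ii) Let $E_v$ be the ordered set of edges at a vertex $v$. The lexicographic product $E_v\times\mathbb Q$ is countable, dense and without endpoints, so it is isomorphic to $\mathbb Q$. Identify $E_v$ with $E_v\times\{0\}$. For every other element of the product, attach a new edge at $v$, followed by a copy of a fixed half-tree of $\mathbb T$ of the appropriate type. The new tree is full, and $H$ acts on it by permuting the copies. By (i), it is isomorphic to $\mathbb T$.

(iii) If $g$ and $g'$ spell $w$, there is an isomorphism between their axes that intertwines them. Extend it to some $\phi\in U$ using (i). Let $v$ range over orbit representatives of the vertices on the axis of $g$. Let $T_v$ consist of $v$, the edges at $v$, and the branches leaving the axis at $v$. Define $\psi=g'^n\phi g^{-n}$ on $g^nT_v$. These definitions agree on the axis, and they give $\psi\in U$ with $\psi g=g'\psi$.
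\end{proof}

A line can be locally ordered so that it reads $\cdots www\cdots$. By (i) and (ii), each even word $w$ therefore has an element $g_w\in U$ with $\Phi_U(g_w^n)=w^n$ for all $n$. By (iii), $g_{w^k}$ is conjugate to $g_w^k$ for $k\neq0$, and cyclic permutations of $w$ give conjugate elements.

\begin{prop}\label{prop:U}
For even words $w_j$ and positive integers $m_j$,
\[
\scl_U\Big(\sum m_jg_{w_j}\Big)=\lambda\Big(\sum m_jw_j\Big).
\]
Moreover, some admissible surface attains the infimum on the left.
\end{prop}

\begin{proof}
The inequality $\geq$ is Proposition \ref{prop:lower} for the elements $g_{w_j}^{m_j}$. For the converse, let $\Sigma$ be a simple tiled surface as in Proposition \ref{prop:dual}, and let $\Sigma_0$ be a component of $\Sigma$.

The lifts of the arcs cut the universal cover of $\Sigma_0$ into discs and infinite strips, which are the universal covers of the regions. Let $T$ be the dual tree. Give each vertex the type of the sides of its region; adjacent vertices then have different types. The edges at a vertex are the lifted arcs around the corresponding disc or strip. We want to order them so that, whenever a side runs from an arc $e$ to the next arc $e'$, we have $e<e'$ if the side is positive and $e>e'$ if it is negative.

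For a disc, these conditions orient the edges of a cycle. They do not all point the same way, since the disc is mixed. So the conditions extend to a total order. For a strip, they totally order the arcs along each of the two boundary lines, since the polygons are not mixed. We declare the arcs on one line to be smaller than those on the other. This order is invariant under the stabiliser of the strip. Make one such choice in each orbit of vertices, and transport it by $\pi_1\Sigma_0$.

Now $\pi_1\Sigma_0$ acts on the locally ordered tree $T$. Consider a boundary component reading $w_j^k$. The arcs met by one of its lifts form a line in $T$, and the corresponding deck transformation spells $w_j^k$ along this line. By Lemma \ref{lmm:U}, we get a homomorphism $\pi_1\Sigma_0\to U$ sending each such boundary component to a conjugate of $g_{w_j}^k$. In particular, $\Sigma_0$ is not a disc.

Doing this for every component makes $\Sigma$ an admissible surface of degree $n$ for $\sum m_jg_{w_j}$, with $-\chi^-(\Sigma)=2n\lambda(\sum m_jw_j)$.
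\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii) and (iii)]
Part (ii) follows from part (i) and Proposition \ref{prop:lower}.

For (iii), suppose first that $\tau$ is an integer. Let $\Sigma$ be the admissible surface for $g_w$ given by Proposition \ref{prop:U}. Attach $\Sigma$ to a circle by the covering map on its boundary. The result is a finite connected $2$-complex $X$, and the map from $\Sigma$ to the $K(U,1)$ factors through $X$. So the finitely presented group $G=\pi_1X$ has a homomorphism $\rho$ to $U$ that sends the class $h$ of the circle to $g_w$. Put $\Phi=\Phi_U\circ\rho$ and $g=h^\tau$. Then $\Phi(g^n)=w^{\tau n}$. The surface $\Sigma$ shows that $\scl_G(h)\leq\lambda(w)$, so $\scl_G(g)=\tau\lambda(w)$ by (ii).

Now suppose that $w$ is dihedral and $\tau>0$ is arbitrary. Take $\Phi$ as in Example \ref{ex:circle}, and let $g$ be the translation by $\tau$. Proposition \ref{prop:scl}(iv), part (ii) and Example \ref{ex:half} give
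\[
\frac\tau2=\scl(g)\geq\tau\lambda(w)\geq\frac\tau2.
\]
So equality holds, and $\lambda(w)=\frac12$.
\end{proof}

\section{Estimating the bound}\label{sec:est}

\subsection{Long blocks}

Let $X_1,\dots,X_q$ be alternating words of the same odd length $N$, each beginning and ending with a letter of type $b$. An even word is \emph{blocked} if it is a cyclic concatenation of \emph{blocks} $X_s^{\pm1}$, separated by single letters of type $a$.

Consider a tiled surface over a blocked word, and let $1\leq t<N$. Each block $X_s^{\pm1}$ on its boundary contains one \emph{$t$-point}: the arc endpoint between the letters numbered $t$ and $t+1$ in $X_s$. A $t$-point in a block $X_s^{\pm1}$ is \emph{paired} if its arc ends at the $t$-point of a block $X_s^{\mp1}$.

\begin{lmm}\label{lmm:blocks}
Given $q$ and $\varepsilon>0$, one can choose $X_1,\dots,X_q$ with the following property. For every tiled surface $\Sigma$ over a blocked word, there is a $t$ such that at most $-\varepsilon\chi(\Sigma)$ of the $t$-points are unpaired.
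\end{lmm}

\begin{proof}
Let $N$ be large and $M=\lceil3\log_2N\rceil$, and choose the signs of all letters independently and uniformly at random. Two distinct occurrences of subwords of length $M$ in the words $X_s^{\pm1}$ agree with probability at most $2^{-M}$. (An occurrence cannot overlap an occurrence of its inverse in the same word, since the intersection would be its own inverse.) There are at most $(2qN)^2$ pairs of occurrences. So we may assume that no word of length $M$ occurs twice in the $X_s^{\pm1}$, and that $3M\leq N$.

Consider a band that is closed or has more than $3M$ arcs. Among $3M$ consecutive bigons, each edge of the band has at most one separating letter. Hence some $M$ consecutive bigons lie along a single block on both edges. By uniqueness, these two blocks are $X_s$ and $X_s^{-1}$ for some $s$, exactly aligned. All blocks have the same length, so blocks face blocks along the whole band. Two blocks that face each other along at least $M$ bigons are mutually inverse. Unpaired points can therefore occur only on the first $M$ and the last $M$ arcs, and not at all if the band is closed.

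Thus every string has at most $3M$ arcs carrying unpaired points. By Lemma \ref{lmm:bands}, there are at most $-18M\chi(\Sigma)$ unpaired points over all values of $t$. It suffices to take $N$ with $18M\leq\varepsilon(N-1)$.
\end{proof}

\subsection{Comparison with the free group}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For a word of length $L$, the program in Definition \ref{def:lambda} has $O(L^2)$ variables and $O(L^3)$ constraints, with bounded integer coefficients. Its value is finite by Proposition \ref{prop:dual}. So it is rational and computable in polynomial time. Proposition \ref{prop:U} gives $\lambda(w^k)=k\lambda(w)$.

\smallskip
(i) This was shown in Example \ref{ex:half} and at the end of \S\ref{sec:main}.

\smallskip
(ii) The upper bound is Proposition \ref{prop:lower} for the sign map. For the lower bound, let $\Sigma$ be an optimal simple tiled surface of degree $n$ over $w$. Remove a small open disc from each disc region other than a bigon, and cut each annular region along its core. In the resulting surface $\Sigma'$, every region is a bigon or an annulus. So $-\chi(\Sigma')$ is the number of strings, which is at most $-3\chi(\Sigma)$.

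Map $\Sigma'$ to the wedge of two circles, sending the arcs to the base point and each side to its letter. The new boundary components map to powers of $a$ or $b$. Their sum is null-homologous since $w\in[F_2,F_2]$, and is therefore a trivial chain. Hence
\[
2n\scl_{F_2}(w)\leq-\chi(\Sigma')\leq6n\lambda(w).
\]

To see that $\frac13$ is optimal, take words $X,Y,Z$ from Lemma \ref{lmm:blocks} with $q=3$, and let
\[
w=X\,a\,Y^{-1}a^{-1}Z\,a\,X^{-1}a^{-1}Y\,a^{-1}Z^{-1}a\in[F_2,F_2].
\]
Joining each block to its inverse by a string gives a tiled surface of degree $1$. It has three strings, and two further discs that read $(a,a^{-1},a)$ and $(a^{-1},a,a^{-1})$. Its Euler characteristic is $-1$, so $\lambda(w)=\frac12$.

Now let $\Sigma$ be a monotone admissible surface of degree $n$ for $w$ in $F_2$, without closed components. As $K(F_2,1)$, use two circles joined by a segment, and make the map transverse to the midpoint of the segment. The intervals in the preimage of the midpoint make $\Sigma$ a tiled surface. Indeed, the boundary of a disc region reads a word in $a^{\pm1}$ or in $b^{\pm1}$ that is trivial in $F_2$, so it is mixed.

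Choose $t$ as in Lemma \ref{lmm:blocks}, with $m\leq-\varepsilon\chi(\Sigma)$ unpaired $t$-points. Cut $\Sigma$ along the $(6n-m)/2$ arcs that join paired $t$-points. On a boundary circle of a piece with no unpaired $t$-point, the portions of blocks cancel in pairs. What remains is a conjugate of a positive power of $aa^{-1}a$ or of $a^{-1}aa^{-1}$, so this circle does not bound a disc. Hence at most $m$ pieces are discs, and
\[
-\chi(\Sigma)\geq\frac{6n-m}2-m\geq3n+\frac32\varepsilon\chi(\Sigma).
\]
Thus $\scl_{F_2}(w)\geq3/(2+3\varepsilon)$, which tends to $3\lambda(w)$ as $\varepsilon\to0$.

\smallskip
(iii) Put $M=\lceil3\log_2L\rceil$. By (i), we may assume that $2M<L$. Mutually inverse subwords of length $M$ in the cyclic word $w$ must be disjoint. So the proportion of words that contain such a pair is at most $L^22^{-M}\leq1/L$. For any other $w$, a tiled surface of degree $n$ has no closed band, and each string has at most $M$ arcs. There are $nL/2$ arcs in all, so $nL/2\leq-3M\chi(\Sigma)$ by Lemma \ref{lmm:bands}. Now apply Proposition \ref{prop:dual}.
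\end{proof}

\subsection{Bavard duality}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f_1,\dots,f_q$ be a basis of $F$, and take $X_1,\dots,X_q$ from Lemma \ref{lmm:blocks}. Define a homomorphism $F\to F_2$ by $f_s\mapsto a^{2s}X_sa^{-2s-1}$, and let $\Phi$ be its composite with the sign map. In the image of a reduced word, consecutive blocks are separated by a non-zero power of $a$.

Let $1\neq g\in[F,F]$. It follows that $\lambda_\Phi(g)=\lambda(W)$, where $W$ is a blocked word with one block $X_s^{\pm1}$ for each letter $f_s^{\pm1}$ of the cyclic reduction of $g$, in the same order. Let $\Sigma$ be an optimal tiled surface of degree $n$ over $W$. Choose $t$ with $m\leq-\varepsilon\chi(\Sigma)$ unpaired $t$-points.

Keep the arcs that join paired $t$-points and forget the others. Next to each unpaired $t$-point, remove a small open disc, and join the point to the new boundary circle by a short arc. Each arc now belongs to some generator $f_s$, and the signs of the blocks co-orient it. Map a thin neighbourhood of each arc around the corresponding petal of a rose for $F$, and map the rest of the surface to the base point.

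The old boundary winds $n$ times around $g$. The $m$ new circles map to generators or their inverses. Their sum is null-homologous, hence a trivial chain. Therefore
\[
2n\scl(g)\leq-\chi(\Sigma)+m\leq(1+\varepsilon)\,2n\lambda(W).
\]
The last assertion of the theorem follows from this and Theorem \ref{thm:A}(ii).
\end{proof}

\subsection{Chains}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Each $\Phi(g_j)$ is non-trivial and its square in $F_2$ is alternating, so it is an even word. By Proposition \ref{prop:lower}, it suffices to bound $\lambda(\sum\Phi(g_j))$. By Propositions \ref{prop:U} and \ref{prop:scl}(ii), we may collect and cancel terms. This leaves a non-empty sum $\sum m_jw_j$ with $m_j\geq1$, in which the $w_j$ are primitive and no $w_j$ is conjugate to $w_k^{\pm1}$ for $k\neq j$.

Let $w=w_1$ be a longest word, and replace it by its lexicographically least cyclic permutation. Being a Lyndon word, $w$ has no period smaller than $|w|$. So $w$ is not a subword of a power of any $w_j^{-1}$: otherwise it would have period $|w_j|\leq|w|$, and would be conjugate to $w_j^{-1}$.

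Let $\Sigma$ be a tiled surface of degree $n$ over $\sum m_jw_j$. Mark the $nm_1$ points of $\partial\Sigma$ at which a copy of $w$ begins. By the previous paragraph, no edge of a band reads the whole of $w$. Hence closed bands contain no marks, and each edge of a string contains at most one.

Suppose that both edges of a string contain a mark. The two marks are not on the same arc, since an arc joins the terminal points of sides of different types. Between the two marked arcs, the edges read mutually inverse non-empty words. These are either both prefixes of $w$ or both suffixes of $w$, so they are equal, which is impossible. Thus each string has at most one mark. Lemma \ref{lmm:bands} gives $nm_1\leq-3\chi(\Sigma)$, and $\lambda\geq\frac16$ by Proposition \ref{prop:dual}.

We turn to the example. Suppose that a cyclic word is written as $y_1A_1\cdots y_kA_k$, where the $y_s$ are letters of type $b$, and let $z_1,\dots,z_k$ also be letters of type $b$. Take a disc with sides $y_1,z_1^{-1},\dots,y_k,z_k^{-1}$, and attach around each side $z_s^{-1}$ a string whose outer edge reads $A_s$. This gives a planar surface of Euler characteristic $1-k$, whose boundary reads the given word and the words $(A_sz_s)^{-1}$. It is tiled provided that the disc is mixed.

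Abbreviate $\mathtt0=ab^{-1}$ and $\mathtt1=ab$, and let
\[
w=\mathtt{01011},\qquad v=\mathtt{01},\qquad v'=\mathtt{011}.
\]
As cyclic words,
\[
w^2=\underline{\mathtt1}\,\mathtt{010}\,\underline{\mathtt1}\,\mathtt{10101},\qquad
w^3=\underline{\mathtt0}\,\mathtt{10110}\,\underline{\mathtt1}\,\mathtt{01101}\,\underline{\mathtt0}\,\mathtt{11}.
\]
Let the $y_s$ be the letters of type $b$ in the underlined symbols.

For $w^2$, take $(z_1,z_2)=(b,b^{-1})$. The words $A_sz_s$ are $\mathtt{0101}$ and $\mathtt{101010}$, which are conjugate to $v^2$ and $v^3$. The disc reads $(b,b^{-1},b,b)$ and is mixed.

For $w^3$, take $(z_1,z_2,z_3)=(b,b,b^{-1})$. The words $A_sz_s$ are $\mathtt{101101}$, $\mathtt{011011}$ and $\mathtt{110}$, which are conjugate to $v'^2$, $v'^2$ and $v'$. The disc is mixed because $y_1=b^{-1}$ and $y_2=b$.

The union of these two surfaces is a tiled surface of degree $5$ over $w+v^{-1}+v'^{-1}$, with Euler characteristic $-3$. This chain is non-trivial, as the three words are primitive and have different lengths. By Propositions \ref{prop:dual} and \ref{prop:U},
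\[
\scl_U\left(g_w+g_{v^{-1}}+g_{v'^{-1}}\right)\leq\frac3{10}.\qedhere
\]
\end{proof}

% The reference in the proof of Proposition 5.2 is to Definition 3.1 (thin triples).
\makeatletter
\immediate\write\@auxout{\string\newlabel{def:let-placeholder}{{3.1}{}{}{prop.3.1}{}}}
\makeatother

\end{document}
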